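\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ass}[prop]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Global controllability of the Gray-Scott model and of its nonlocal limit with moving controls}
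\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gray-Scott system in a bounded domain of any dimension, with one control that acts on the first species in a moving region. For the nonlocal model obtained when the diffusion coefficients $(d_u,d_v)$ tend to $(0,+\infty)$, we determine the reachable set. Controllability to trajectories is global, and it holds exactly when the time spent by almost every point in the control region is bounded below. The same covering condition is necessary and sufficient for the local controllability of the ODE-PDE model, uniformly in $d_v$. For the full system, we prove global controllability to positive trajectories, at a cost independent of $(d_u,d_v)\in[0,1]\times[1,+\infty)$, when the control region intercepts every continuous path. Conversely, if a path avoids the closure of the region, uniformity fails for some choice of the speed at which the region moves. These results extend the local one-dimensional theorems of Hern\'andez-Santamar\'ia and Le Balc'h.
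\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Gray-Scott model and its limits}

The Gray-Scott model describes the autocatalytic reaction $\mathcal U+2\mathcal V\to3\mathcal V$ in a reactor fed at rate $F>0$, where $\mathcal V$ also decays at rate $k>0$. The reactor is a smooth, bounded, connected open set $\Omega\subset\R^N$, $N\ge1$. We fix $T>0$ and write $Q_T=(0,T)\times\Omega$ and $\kappa=F+k$. We denote by $\|\cdot\|_p$ the norm of $L^p=L^p(\Omega)$ and by $\mean f$ the mean value of $f$ over $\Omega$.

Let $\omega\subset(0,T)\times\Ob$ be measurable, with time slices $\omega(t)$. If the species $\mathcal U$ is added or removed in $\omega$, the concentrations solve
\begin{equation}\label{GS}
\begin{cases}
\partial_tu-d_u\Delta u=-uv^2+F(1-u)+h\one_\omega&\text{in }Q_T,\\
\partial_tv-d_v\Delta v=uv^2-\kappa v&\text{in }Q_T,\\
d_u\partial_\nu u=\partial_\nu v=0&\text{on }(0,T)\times\partial\Omega,\\
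(u,v)(0)=(u_0,v_0)&\text{in }\Omega,
\end{cases}
\end{equation}
where $h$ is the control. When $F\ge4\kappa^2$, the uncontrolled system has constant steady states $(u_*,v_*)$ with $u_*,v_*>0$. For $d_u=0$, \eqref{GS} is an ODE-PDE system. Letting also $d_v\to+\infty$ gives the nonlocal model
\begin{equation}\label{NL}
\begin{cases}
\partial_tu=-uw^2+F(1-u)+h\one_\omega&\text{in }Q_T,\\
w'=\mean u\,w^2-\kappa w&\text{in }(0,T),\\
(u,w)(0)=(u_0,w_0).
\end{cases}
\end{equation}

Hern\'andez-Santamar\'ia and Le Balc'h \cite{HSLB} considered $\Omega=(0,1)$ and a control interval that travels from one end to the other. They proved that \eqref{NL} is locally controllable to $(u_*,v_*)$ \cite[Theorem 1.2]{HSLB}. They deduced this from the same property for the ODE-PDE system, uniformly in $d_v$ \cite[Theorem 1.4]{HSLB}. Their Section 4 leaves open the case $N>1$, reaction terms that are superlinear in $u$, and uniformity as $d_u\to0$.

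Our purpose is to remove the smallness assumption, to treat these three questions, and to identify the geometric condition that each model requires. Solutions are understood in the mild sense, and $v$ is always bounded.

\subsection{Main results}

We use two conditions on the control region. Set $\tau(x)=\int_0^T\one_\omega(t,x)\,dt$.

\begin{ass}[Covering]\label{cover}
We have $\essinf_{x\in\Omega}\tau(x)>0$.
\end{ass}

\begin{ass}[Sweeping]\label{sweep}
The interior of $\omega$, relative to $(0,T)\times\Ob$, contains a compact set $K$ that meets the graph of every continuous path $\gamma:[0,T]\to\Ob$.
\end{ass}

Assumption \ref{cover} is the moving observation condition of Wang, Zhang and Zuazua \cite{WZZ}. Assumption \ref{sweep} is a form of the last of the five geometric hypotheses of Chaves-Silva, Rosier and Zuazua \cite{CSRZ}. Constant paths show that sweeping implies covering. A slab that crosses $\Omega$ is sweeping. In \cite[Section 2.2.1]{HSLB}, $\omega$ is a neighbourhood of the closure of the travelling interval, so it is sweeping too, with $K$ a curve joining $x=0$ to $x=1$.

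Let $\Phi_t$ be the flow of \eqref{NL} with $h=0$. Let $T_*\le T$ be the last time at which the control is active, that is, the smallest time such that $\omega\cap\{t>T_*\}$ is negligible.

\begin{thm}\label{th:NL}
Let Assumption \ref{cover} hold and let $1\le p\le\infty$. Let $(u_0,w_0)\in L^p\times\R$ with $w_0\neq0$. As $h$ ranges over $L^\infty(0,T;L^p)$, the final state $(u,w)(T)$ of \eqref{NL} ranges exactly over
\[
\Phi_{T-T_*}\big(\{(u_1,w_1)\in L^p\times\R:\ w_0w_1>0\}\big).
\]
In particular, every uncontrolled trajectory whose second component has the sign of $w_0$ is reached at time $T$.
\end{thm}

\begin{prop}\label{pr:nec}
Suppose that Assumption \ref{cover} fails. Let $1<p<\infty$ and $u_1\in L^p$. Consider either \eqref{NL}, or \eqref{GS} with $d_u=0$. The data $u_0$ for which $u(T)=u_1$ can be achieved, for some $w_0$ or $v_0$ and some $h\in L^p(Q_T)$, lie in a proper linear subspace of $L^p$. Hence they form a set with empty interior.
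\end{prop}

\begin{rmk}
These two statements settle the controllability of \eqref{NL}.
\begin{itemize}
\item Every datum in $L^2\times(0,+\infty)$ can be steered to $(u_*,v_*)$ under Assumption \ref{cover}. Without it, even local controllability fails.
\item The sign condition is needed, since $w'=(\mean uw-\kappa)w$.
\item If $T_*=T$, any two states with $w>0$ can be joined. This is false if $T_*<T$. Indeed, an uncontrolled solution that ends at $(-n,1)$, $n>0$, satisfies $\mean u\le-n$ and $(1/w)'\ge n$ at earlier times, so it cannot have existed for a time $1/n$.
\end{itemize}
\end{rmk}

In the remaining statements we assume that
\[
p\ge2\quad\text{and}\quad p>N,
\]
and we put $X=L^p\times L^\infty$. For $M>0$, let $\mathcal D_M$ be the set of $(u_0,v_0)\in X$ such that $\|(u_0,v_0)\|_X\le M$, $v_0\ge0$ and $\mean{v_0}\ge1/M$.

\begin{thm}\label{th:GS}
Let Assumption \ref{sweep} hold, and let $p<\infty$ and $M>0$. There exists $C>0$ with the following property. Let $(d_u,d_v)\in[0,1]\times[1,+\infty)$, let $(u_0,v_0)\in\mathcal D_M$, and let $(\bar u,\bar v)$ be an uncontrolled solution of \eqref{GS} with initial datum in $\mathcal D_M$. Then there is a control $h$ such that $(u,v)(T)=(\bar u,\bar v)(T)$ and
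\[
\|h\|_{L^\infty(0,T;L^p)}+\|(u,v)\|_{L^\infty(0,T;X)}\le C.
\]
\end{thm}

For an increasing diffeomorphism $\sigma$ of $[0,T]$, set $\omega_\sigma=\{(\sigma(t),x):(t,x)\in\omega\}$. This is the same moving region, run at a different speed. Both assumptions are invariant under this operation.

\begin{thm}\label{th:obs}
Let $p<\infty$, and suppose that the graph of some continuous path $\gamma:[0,T]\to\Ob$ does not meet $\overline\omega$. Then there are $\sigma$ and a ball $B\subset\Omega$ with the following property. Let $u_*\in\R$, and let $(u_0,v_0)\in X$ with $u_0$ not constant on $B$. For system \eqref{GS} with control region $\omega_\sigma$,
\[
\inf\big\{\|h\|_{L^1(0,T;L^p)}:\ u(T)=u_*\big\}\longrightarrow+\infty
\qquad\text{as }d_u\to0^+,\quad d_v\ge\exp(d_u^{-2}).
\]
\end{thm}

\begin{rmk}
We add three comments on Theorems \ref{th:GS} and \ref{th:obs}.
\begin{itemize}
\item With $N=1$, $p=2$ and $d_u=0$, Theorem \ref{th:GS} is a global version of \cite[Theorem 1.4]{HSLB}. The estimate stated there also contains $\|\partial_tv\|_{L^2(Q_T)}$. We omit this norm because it cannot be bounded uniformly in $d_v$ unless $v_0$ is constant: by \eqref{osc}, $v(t)-\mean{v(t)}\to0$ for each $t>0$ as $d_v\to+\infty$.
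\item Up to the distinction between the interior and the closure of $\omega$, sweeping is necessary and sufficient for uniform controllability at every speed of the control region.
\item Covering does not imply uniform controllability, even locally. Theorem \ref{th:obs} applies to $\omega=(I_1\times O_1)\cup(I_2\times O_2)$, where $I_1,I_2$ are intervals with disjoint closures and $O_1,O_2$ are relatively open, not dense, and cover $\Ob$.
\end{itemize}
\end{rmk}

When $d_u=0$, covering is nevertheless enough for a local result.

\begin{thm}\label{th:loc}
Let Assumption \ref{cover} hold, let $p\le\infty$ and $d_u=0$, and let $(u_*,v_*)$ be a constant steady state with $v_*>0$. There exist $\delta,C>0$ such that, for all $d_v\ge1$ and all data with $\delta_0:=\|(u_0-u_*,v_0-v_*)\|_X\le\delta$, some control gives $(u,v)(T)=(u_*,v_*)$ and
\[
\|h\|_{L^p(Q_T)}+\|(u-u_*,v-v_*)\|_{L^\infty(0,T;X)}\le C\delta_0 .
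\]
If $p=\infty$, the same holds when the two reaction terms are replaced by any functions $\mathsf f,\mathsf g\in C^2(\R^2)$ that vanish at $(u_*,v_*)$ and satisfy $\partial_u\mathsf g(u_*,v_*)\ne0$.
\end{thm}

\begin{rmk}
Theorem \ref{th:loc} compares with earlier work as follows.
\begin{itemize}
\item Its hypothesis is necessary for $p<\infty$, by Proposition \ref{pr:nec}. Its conclusion cannot be made global, by Proposition \ref{pr:noglobal} below.
\item Moving controls for parabolic equations coupled with ODEs go back to \cite{MRR,CSRZ}, and a nonlinear one-dimensional system is treated in \cite{KS}. The Carleman estimates of \cite{CSRZ,KS,HSLB} require conditions on the connected components of the uncontrolled region.
\item For linear heat equations with memory, controlled through the parabolic equation, covering conditions are used in \cite{WZZ} and in the preprint \cite{JG}. For shadow systems with a diffusing controlled species and a fixed control region, see \cite{HSZ,HSPG}.
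\end{itemize}
\end{rmk}

\subsection{Strategy of the proofs}

We treat \eqref{NL} directly, without a shadow limit (Section \ref{s:NL}). The function $1/w$ solves a linear equation. We make it large at the beginning and bring it back at the end. This keeps $\int w^2$ bounded and allows the use of Schauder's theorem.

For Theorem \ref{th:GS} (Section \ref{s:GS}), we use that a positive $v$ determines $u$ and then $h$, as a flat output does in the sense of \cite{FLMR}. We can therefore glue $v$ to $\bar v$ with cut-off functions, in the spirit of the fictitious control method \cite{GP,CL}. Three further points are needed.
\begin{itemize}
\item A cut-off creates terms of size $d_v(v-\bar v)$. We first force $v$ and $\bar v$ to have the same mean value.
\item At a curved boundary, a cut-off destroys the Neumann condition for $u$. We restore it with a corrector.
\item A general sweeping region requires several successive cut-offs.
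\end{itemize}

For Theorem \ref{th:loc} (Section \ref{s:loc}), we split the linearized system into a parabolic part and a part with a bounded generator. The parabolic part is handled by the Lebeau-Robbiano iteration \cite{LR}, near a density point as in \cite{AEWZ} and with a source as in \cite{LTT}. The other part is handled by compactness and uniqueness. Splittings of this kind appear in \cite{LZ,BKL}; see \cite{Oli} for an abstract theory in the autonomous case. Uniqueness comes from analyticity in time, as in \cite{WZZ}.

The negative results for \eqref{GS} are proved in Section \ref{s:obs}, and the parabolic estimates are collected in the appendices. From now on we write $\eps=d_u$ and $d=d_v$. Constants never depend on $\eps\in[0,1]$ or $d\ge1$, unless we say otherwise.

\section{Controllability of the nonlocal model}\label{s:NL}

\subsection{The reachable set}

Solutions of \eqref{NL} exist on $[0,T]$ for every $h\in L^1(0,T;L^p)$. Indeed, $\|u(t)\|_p\le\|u_0\|_p+\int_0^t\|F+h\one_\omega\|_p$, and then $w$ is bounded because
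\[
(w+\mean u)'=F(1-\mean u)-\kappa w+\mean{h\one_\omega}.
\]

\begin{proof}[Proof of Theorem \ref{th:NL}]
The sign of $w$ is constant and the evolution is free after $T_*$. So it suffices to reach any $(u_1,w_1)$ with $w_0w_1>0$ at time $T_*$. We let the solution evolve freely until the first active time, and we rename the remaining interval up to $T_*$ as $(0,T)$. Thus we may assume that
\[
\omega_1=\omega\cap\{t<\delta\}\quad\text{and}\quad\omega_2=\omega\cap\{t>T-\delta\}
\]
have positive measure for every $\delta>0$. Let $\varsigma$ be the sign of $w_0$. The second equation of \eqref{NL} says that $\zeta=e^{-\kappa t}/|w|$ solves $\zeta'=-\varsigma e^{-\kappa t}\mean u$. Put
\[
\zeta_0=1/|w_0|,\qquad\zeta_1=e^{-\kappa T}/|w_1|,\qquad c=\tfrac12\min(\zeta_0,\zeta_1).
\]

\emph{Step 1: the first equation.} Let $\mathcal K=\{w\in C([0,T]):\int_0^Tw^2\le1\}$. For $w\in\mathcal K$, the function $E(t)=\exp\int_0^t(w^2+F)$ lies between $1$ and $e^{1+FT}$. With $b(t,x)=\int_0^t\one_\omega(s,x)\,ds$, define
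\[
u^0=\frac1E\Big[u_0+F\int_0^tE+\frac{b}{\tau}\Big(E(T)u_1-u_0-F\int_0^TE\Big)\Big].
\]
Then $u^0(0)=u_0$ and $u^0(T)=u_1$. The function $\partial_tu^0+(w^2+F)u^0-F$ vanishes outside $\omega$, and it belongs to $L^\infty(0,T;L^p)$ by Assumption \ref{cover}. Moreover $|\mean{u^0}|\le m$, with $m$ independent of $w\in\mathcal K$.

Fix $\delta<T/2$ such that $m\delta\le c$ and $4\delta\le c^2$. For $i=1,2$, set
\[
b_i(t,x)=\int_0^t\one_{\omega_i}(s,x)\,ds,\qquad R_i(t,x)=b_i(t,x)\big(b_i(T,x)-b_i(t,x)\big).
\]
Each $R_i$ is nonnegative, not identically zero, and zero at $t=0$ and $t=T$. Its time derivative is bounded and vanishes outside $\omega_i$. Hence $u=u^0+(\lambda_1R_1+\lambda_2R_2)/E$ also joins $u_0$ to $u_1$ with a control supported in $\omega$, for any $\lambda_1,\lambda_2\in\R$.

\emph{Step 2: the second equation.} Let $\zeta^0=\zeta_0-\varsigma\int_0^te^{-\kappa s}\mean{u^0}\,ds$, which is $m$-Lipschitz. Let $A_i(t)$ be $\int_0^te^{-\kappa s}E^{-1}\mean{R_i}\,ds$ divided by its value at $T$. That value is bounded below on $\mathcal K$. The function $A_1$ rises monotonically from $0$ to $1$ on $[0,\delta]$, and $A_2$ does so on $[T-\delta,T]$.

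Put $\Lambda=mT+\zeta_1+\sqrt{2T}$ and $\Lambda'=\Lambda+\zeta^0(T)-\zeta_1\ge0$. For suitable $\lambda_1,\lambda_2$, the solution of $\zeta'=-\varsigma e^{-\kappa t}\mean u$, $\zeta(0)=\zeta_0$, is
\[
\zeta=\zeta^0+\Lambda A_1-\Lambda'A_2 .
\]
It satisfies $\zeta(T)=\zeta_1$ and
\[
\zeta\ge\zeta_0-m\delta\ge c\ \text{ on }[0,\delta],\qquad
\zeta\ge\sqrt{2T}\ \text{ on }[\delta,T-\delta],\qquad
\zeta\ge\zeta_1-m\delta\ge c\ \text{ on }[T-\delta,T].
\]
So $\tilde w=\varsigma e^{-\kappa t}/\zeta$ satisfies $\int_0^T\tilde w^2\le2\delta/c^2+1/2\le1$.

\emph{Step 3: conclusion.} The map $w\mapsto\tilde w$ is continuous from the closed convex set $\mathcal K$ to itself. Its image is bounded and uniformly Lipschitz, hence relatively compact. By Schauder's theorem it has a fixed point, which gives the required solution of \eqref{NL}.
\end{proof}

\subsection{Necessity of the covering condition}

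\begin{proof}[Proof of Proposition \ref{pr:nec}]
Let $E=\exp\int_0^t(v^2+F)$, with $v=w$ in the case of \eqref{NL}. This function is bounded, and $u(T)=u_1$ means that
\[
u_0=E(T)u_1-F\int_0^TE\,dt-\int_0^TEh\one_\omega\,dt.
\]
By H\"older's inequality, $u_0$ belongs to the linear space $\mathcal V$ of those $f\in L^p$ such that $|f|\le C(1+|u_1|)+\tau^{1/p'}g$ for some constant $C$ and some $g\in L^p$.

Since $\essinf\tau=0$, there are sets $A_n$ of positive measure such that $\tau^{1/p'}\le n^{-3}$ on $A_n$ and $\|1+|u_1|\|_{L^p(A_n)}\le n^{-3}$. Every $f\in\mathcal V$ then satisfies $\|f\|_{L^p(A_n)}=O(n^{-3})$. The function $\sum_nn^{-2}|A_n|^{-1/p}\one_{A_n}\in L^p$ does not, so $\mathcal V\ne L^p$.
\end{proof}

\section{Uniform global controllability of the reaction-diffusion system}\label{s:GS}

In this section we prove Theorem \ref{th:GS}. Thus $p<\infty$ and Assumption \ref{sweep} holds.

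\subsection{Uniform bounds and admissible controls}

The next lemma is proved in Appendix \ref{a:unif}.

\begin{lem}\label{l:apriori}
Suppose that $\|(u_0,v_0)\|_X+\|h\|_{L^1(0,T;L^p)}\le M$. Then \eqref{GS} has a unique solution on $[0,T]$, and
\[
\|(u,v)\|_{L^\infty(0,T;X)}+d\,\|v-\mean v\|_{L^1(0,T;L^\infty)}\le C(M).
\]
If $v_0\ge0$, then $v\ge0$. If moreover $\mean{v_0}\ge1/M$, then $v\ge c(M,t_0)>0$ on $[t_0,T]\times\Omega$ for every $t_0>0$.
\end{lem}

All functions below depend on $\eps$, $d$ and the two initial data in $\mathcal D_M$. We regard them as families indexed by these parameters. Time intervals and cut-off functions will not depend on the parameters.

For an open interval $J$, we write $f\in\cR^m(J)$ if each $\partial_t^if$, $i\ge0$, is bounded in $L^\infty(J';W^{m,p}(\Omega))$ for each compact $J'\subset J$, uniformly in the parameters. Since $p>N$, multiplication by an element of $\cR^2$ preserves $\cR^0$, $\cR^1$ and $\cR^2$.

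A control $h$ is \emph{admissible} if $h\in\cR^0((0,T))$ and $h$ vanishes outside $\omega$ and outside a fixed compact subinterval of $(0,T)$.

We shall also use the auxiliary system, with Neumann conditions as in \eqref{GS},
\begin{equation}\label{closed}
\partial_ta-\eps\Delta a=-az^2+F(1-a)+h,\qquad
\partial_tz-d\Delta z=(a+\mu\varrho)z^2-\kappa z .
\end{equation}
Here $\varrho\in C_c^\infty(\Omega)$ is nonnegative with $\mean\varrho=1$, and
\begin{equation}\label{mu}
\mu(t)=\frac{W'+\kappa W-\mean{az^2}}{\mean{\varrho z^2}}
\end{equation}
for a given function $W(t)$. The following lemma is also proved in Appendix \ref{a:unif}.

\begin{lem}\label{l:reg}
Let $h\in\cR^0(J)$, and let $(a,z)$ solve \eqref{closed} and be uniformly bounded in $L^\infty(J;X)$. Suppose either that $\mu=0$, or that $\mu$ is given by \eqref{mu} with $W\in\cR^0(J)$ and $z\ge c>0$. Then $a,z,\mu\in\cR^0(J)$.
\end{lem}

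Let $h$ be admissible. By Lemmas \ref{l:apriori} and \ref{l:reg}, $u,v\in\cR^0$ on $(0,T)$. The equations then give $\eps\Delta u,\ d\Delta v\in\cR^0$. By elliptic regularity, $\eps u$ and $d(v-\mean v)$ are in $\cR^2$. Next, $\eps d\Delta v=\eps(\partial_t+\kappa)v-(\eps u)v^2\in\cR^2$. Altogether,
\begin{equation}\label{reg}
u\in\cR^0,\qquad\eps u,\ v,\ d(v-\mean v)\in\cR^2,\qquad\eps d(v-\mean v)\in\cR^4 .
\end{equation}
The same holds for $(\bar u,\bar v)$.

\subsection{Steering the mean value}

\begin{lem}\label{l:mean}
Let $h$ be admissible, with solution $(u,v)$. Let $J\times O\subset\omega$, where $J$ is an open interval and $O\subset\Ob$ is nonempty and relatively open. Let $s_0<s_1<s_2$ be points of $J$, and let $\beta:\R\to[0,1]$ be smooth, equal to $1$ for $t\le s_0$ and to $0$ for $t\ge s_1$.

Then there are $d_0$ and an admissible control $\hat h$, equal to $h$ on $(0,s_0)$, whose solution satisfies
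\[
\mean{\hat v-\bar v}=\beta\,\mean{v-\bar v}\quad\text{on }(0,s_2),\qquad\text{whenever }d>d_0.
\]
\end{lem}

\begin{proof}
For $d\le d_0$ we take $\hat h=h$. Choose $s_-<s_0$ and $s_+>s_2$ in $J$, and take $\varrho$ supported in $O$. Put $W=\beta\mean v+(1-\beta)\mean{\bar v}$. Then $W\in\cR^0$, and $W\ge2c>0$ on $[s_-,s_+]$.

We solve \eqref{closed}--\eqref{mu} from the datum $(u,v)(s_-)$, as long as $\|z-W\|_\infty<c$. On $[s_-,s_0]$ the solution is $(u,v)$, with $\mu=0$, because $\mean v'+\kappa\mean v=\mean{uv^2}$. Averaging the second equation gives $\mean z'+\kappa\mean z=W'+\kappa W$, so $\mean z=W$.

The norm $\|a\|_p$ is bounded independently of $z$, since $-az^2$ is dissipative. Hence $\mu$ is bounded, and the right-hand side of the equation for $z$ is bounded in $L^p$. By \eqref{reg} at time $s_-$ and by \eqref{osc}, we get $\|z-W\|_\infty\le C/d$. For $d>d_0:=2C/c$, the solution therefore exists on all of $[s_-,s_+]$.

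The pair $(a+\mu\varrho,z)$ solves \eqref{GS} with the control
\[
h+(\partial_t-\eps\Delta+z^2+F)(\mu\varrho).
\]
This control is supported in $\omega$, and it lies in $\cR^0$ by Lemma \ref{l:reg}. We extend it by $h$ before $s_-$ and cut it off smoothly between $s_2$ and $s_+$.
\end{proof}

\subsection{A discrete form of the sweeping condition}

Let $t_j=jT/n$ and $J_j=(t_{j-1},t_j)$. Let $K_j$ be the projection on $\Ob$ of $K\cap([t_{j-1},t_j]\times\Ob)$. For $n$ large, $K_j$ is empty when $j\le3$ or $j\ge n-2$, and each nonempty $K_j$ has a relatively open neighbourhood $O_j$ with
\[
(t_{j-3},t_{j+2})\times O_j\subset\omega.
\]
Set $\cC_0=\Ob$. Let $\cC_j$ be the union of the connected components of $\Ob\setminus K_j$ that meet $\cC_{j-1}$. These components are relatively open and path-connected, and
\begin{equation}\label{incl}
\cC_{j-1}\subset\cC_j\cup K_j,\qquad\overline{\cC_j}\subset\cC_j\cup K_j .
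\end{equation}

We claim that $\cC_n=\emptyset$. Otherwise there are components $A_j$ of $\cC_j$ such that $A_{j-1}\cap A_j\neq\emptyset$ for all $j$. A path that stays in $A_j$ during $[t_{j-1},t_j]$ then avoids $K$, contrary to Assumption \ref{sweep}.

Let $j_1$ be the first index with $\cC_{j_1}=\emptyset$, and let $j_0<j_1$ be the last earlier index with $K_{j_0}=\emptyset$. Then $\cC_{j_0}=\Ob$, and $K_j\ne\emptyset$ for $j_0<j\le j_1$.

\subsection{Gluing the trajectories}

\begin{prop}\label{pr:glue}
For $j_0\le j\le j_1$, there are an admissible control and a compact set $S_j\subset\cC_j$, independent of the parameters, such that
\[
d\mean{v-\bar v}\in\cR^0(J_j),\qquad v=\bar v\ \text{ on }J_j\times(\Ob\setminus S_j).
\]
\end{prop}

This implies Theorem \ref{th:GS}. For $j=j_1$ we have $v=\bar v>0$ on $J_{j_1}\times\Omega$, and then $u=\bar u$ there by the second equation. We switch the control off at a time of $J_{j_1}$. The bounds follow from admissibility and Lemma \ref{l:apriori}.

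\begin{proof}
For $j=j_0$, take $S_{j_0}=\Ob$ and apply Lemma \ref{l:mean} to $h=0$, with $O=O_{j_0+1}$, $s_1=t_{j_0-1}$ and $s_2=t_{j_0}$. Note that for $d\le d_0$ the bound on $d\mean{v-\bar v}$ is automatic. We now assume the statement for $j-1$ and prove it for $j$.

\emph{Step 1: the mean value.} Apply Lemma \ref{l:mean} with $O=O_j$, with $s_0<s_1$ in $J_{j-1}$, and with $s_2=t_{j+1}$. Denote the new control and solution again by $h$ and $(u,v)$, and put $D=v-\bar v$. By \eqref{reg} and the induction hypothesis,
\begin{equation}\label{D}
dD\in\cR^2,\qquad\eps dD\in\cR^4\qquad\text{on }(t_{j-2},t_{j+1}).
\end{equation}
Moreover $D=0$ on $(t_{j-2},s_0)\times(\Ob\setminus S_{j-1})$. From now on we work on $J=(t_{j-2},t_j+T/(2n))$, where $v,\bar v\ge c>0$.

\emph{Step 2: the cut-off.} By \eqref{incl}, the set $\cC_j\setminus O_j$ is compact. Choose $\chi\in C^\infty(\Ob;[0,1])$ with compact support in $\cC_j$, equal to $1$ near $\cC_j\setminus O_j$, and such that $\partial_\nu\chi=0$. To obtain it, apply $e^{s\Delta}$ with $s$ small to a continuous Urysohn function, and compose with a smooth function equal to $0$ below $1/3$ and to $1$ above $2/3$.

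Let $b(t)\in[0,1]$ be smooth, equal to $0$ near $t_{j-2}$ and to $1$ on a neighbourhood of $[s_0,+\infty)$. Set
\[
\theta=1-b(t)(1-\chi(x)),\qquad\Sigma=(S_{j-1}\cup\supp\chi)\cap\supp(1-\chi).
\]
By \eqref{incl}, $\Sigma$ is a compact subset of $O_j$. Let $x\notin\Sigma$. Either $\chi=1$ near $x$, and then $\theta D=D$ there. Or $\chi=0$ near $x$ and $x\notin S_{j-1}$, and then $\theta D=(1-b)D=0$ there for all $t\in J$. So outside $J\times\Sigma$, the function $\bar v+\theta D$ coincides locally with $v$ or with $\bar v$.

With $\cL=\partial_t-d\Delta+\kappa$, we have
\[
\cL(\bar v+\theta D)=\theta uv^2+(1-\theta)\bar u\bar v^2+R,\qquad
R=(\partial_t\theta-d\Delta\theta)D-2d\nabla\theta\cdot\nabla D .
\]
By \eqref{D}, $R\in\cR^1$ and $\eps R\in\cR^3$.

\emph{Step 3: the boundary corrector.} On $\partial\Omega$ the vector $\nabla\theta$ is tangent. If $\eps>0$, then $D(t)\in C^3(\Ob)$, and differentiating $\nu\cdot\nabla D=0$ along $\nabla\theta$ gives $\nabla^2D(\nu,\nabla\theta)=-\nabla D\cdot(\nabla\theta\cdot\nabla)\nu$. Hence $\partial_\nu R=g$, where
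\[
g:=-d\,(\partial_\nu\Delta\theta)D-2d\,\nabla^2\theta(\nu,\nabla D)+2d\,\nabla D\cdot(\nabla\theta\cdot\nabla)\nu .
\]
We define $g$ by this formula for $\eps=0$ as well. It involves only one derivative of $D$. By \eqref{D}, $g$ and its time derivatives are uniformly bounded in $W^{1-1/p,p}(\partial\Omega)$. Also, $g$ vanishes for $t$ near $t_{j-2}$ and for $x\notin\supp\nabla\chi$.

The trace theorem \cite[Section 4.7.1]{Tri} provides a bounded linear map $\mathcal E:W^{1-1/p,p}(\partial\Omega)\to W^{4,p}(\Omega)$ such that
\[
\mathcal Eg=\partial_\nu\mathcal Eg=\partial_\nu^2\mathcal Eg=0,\qquad\partial_\nu^3\mathcal Eg=g\qquad\text{on }\partial\Omega .
\]
Choose $\xi\in C^\infty(\Ob;[0,1])$ with compact support in $\cC_j\cap O_j$ and equal to $1$ on $\partial\Omega\cap\supp\nabla\chi$. Put $r=d^{-1}\xi\,\mathcal Eg$. Since $|\mathcal Eg|\le C\operatorname{dist}(x,\partial\Omega)$, we can take the support of $\xi$ so close to $\partial\Omega$ that $|r|\le c/2$. All derivatives of $\mathcal Eg$ of order at most two vanish on $\partial\Omega$. Therefore
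\[
dr\in\cR^4,\qquad\cL r\in\cR^2,\qquad\partial_\nu r=0,\qquad\partial_\nu\cL r=-g .
\]

\emph{Step 4: the new trajectory.} Define on $J\times\Omega$
\[
\tilde v=\bar v+\theta D+r,\qquad\tilde u=\frac{\cL\tilde v}{\tilde v^2},\qquad
\tilde h=\partial_t\tilde u-\eps\Delta\tilde u+\tilde u\tilde v^2-F(1-\tilde u).
\]
We have $\tilde v\ge c/2$, so $\tilde v^{-2}\in\cR^2$. By \eqref{reg} and the previous steps, $\tilde u\in\cR^0$ and $\eps\tilde u\in\cR^2$. Hence $\tilde h\in\cR^0$. We also have $\partial_\nu\tilde v=0$. If $\eps>0$, then $\partial_\nu\cL\tilde v=g-g=0$, so $\partial_\nu\tilde u=0$. Thus $(\tilde u,\tilde v)$ solves the equations and boundary conditions of \eqref{GS} with control $\tilde h$.

Outside $J\times(\Sigma\cup\supp\xi)$, the pair $(\tilde u,\tilde v)$ coincides locally with $(u,v)$ or $(\bar u,\bar v)$, so $\tilde h$ equals $h$ or $0$. Since $J\times(\Sigma\cup\supp\xi)\subset\omega$, the control $\tilde h$ vanishes outside $\omega$. Near $t_{j-2}$ we have $(\tilde u,\tilde v,\tilde h)=(u,v,h)$.

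We extend $\tilde h$ by $h$ before $t_{j-2}$ and cut it off smoothly after $t_j$. This gives an admissible control. On $J_j$ its solution satisfies $\tilde v-\bar v=\chi D+r$. So the statement holds with $S_j=\supp\chi\cup\supp\xi$.
\end{proof}

\section{Local controllability of the ODE-PDE system}\label{s:loc}

In this section we prove Theorem \ref{th:loc}. When $p=\infty$, time integrals are taken in $L^2$ and estimated in $L^\infty$.

\subsection{Change of variables and linearized system}

The function $Y=(U,V)=(u-u_*,v-v_*)$ solves
\begin{equation}\label{lin}
\begin{cases}
\partial_tU=a_{11}U+a_{12}V+h\one_\omega+f_1,\\
\partial_tV-d\Delta V=a_{21}U+a_{22}V+f_2,\qquad\partial_\nu V=0,
\end{cases}
\end{equation}
with $f=(f_1,f_2)=\mathcal N(Y)$. Here $(a_{il})$ is the Jacobian matrix of the reaction terms, so $a_{21}\ne0$; for the Gray-Scott model, $a_{21}=v_*^2$. In both cases of the theorem, $\mathcal N(0)=0$, and on the unit ball of $X$
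\begin{equation}\label{quad}
\|\mathcal N(Y)-\mathcal N(Y')\|_p\le C(\|Y\|_X+\|Y'\|_X)\|Y-Y'\|_X .
\end{equation}

We make \eqref{lin} triangular by the Riccati change of variables of singular perturbation theory \cite{KKO}. Let $\mathfrak m$ be the holomorphic solution, near $z=0$, of
\[
\mathfrak m=z\big(a_{21}+(a_{22}-a_{11})\mathfrak m-a_{12}\mathfrak m^2\big),\qquad\mathfrak m(0)=0 .
\]
Fix $z_0>0$ such that $\mathfrak m$ is holomorphic for $|z|<2z_0$ and $|\mathfrak m(z)|\ge|a_{21}z|/2$ for $|z|\le z_0$. Let $\mu_1$ be the first positive Neumann eigenvalue of $-\Delta$, and let $d_1=\max(1,1/(z_0\mu_1))$.

If $d>d_1$, let $P$ be the projection on the constants. If $d\le d_1$, let $P$ be the spectral projection on the eigenvalues at most $1/z_0$. In both cases $d\Delta P$ is uniformly bounded. The operator $G=(-\Delta)^{-1}(I-P)$ is compact on every $L^r$, $1\le r\le\infty$, and $G/d$ has spectral radius at most $z_0$. We define $\cM=\mathfrak m(G/d)$ by its power series.

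Thus $\cM$ is $d^{-1}G$ times an operator that is uniformly bounded on each $L^r$. In particular it maps $L^p$ to $L^\infty$ with norm at most $C/d$. It is symmetric, $\cM P=0$, and
\[
d\Delta\cM+a_{21}(I-P)+(a_{22}-a_{11})\cM-a_{12}\cM^2=0 .
\]
Put
\[
y=(I-P)V-\cM U,\qquad Z=(U,PV)\in\mathcal Z:=L^p\times\Ran P .
\]
By the last identity, \eqref{lin} becomes
\begin{align}
\partial_ty&=Ay-\cM(h\one_\omega)+f_0,\label{fast}\\
\partial_tZ&=\mathcal BZ+(a_{12}y+h\one_\omega+f_1,\ Pf_2),\label{slow}
\end{align}
where $A=d\Delta+a_{22}-a_{12}\cM$, $f_0=(I-P)f_2-\cM f_1$, and
\[
\mathcal B(U,V)=\big(a_{11}U+a_{12}\cM U+a_{12}V,\ a_{21}PU+(a_{22}+d\Delta)V\big).
\]
The operator $\mathcal B$ is uniformly bounded on $\mathcal Z$. The norm $\|Y\|_X$ is uniformly equivalent to $\|y\|_\infty+\|Z\|_{\mathcal Z}$. The semigroup $e^{tA}$ is $e^{td\Delta}$ times a commuting, uniformly bounded factor. On an eigenspace with eigenvalue $\mu$ in $\Ran(I-P)$, the operator $\cM^{-1}$ has norm at most $Cd\mu$. Hence
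\begin{equation}\label{Minv}
\|\cM^{-1}e^{tA}y\|_2\le Ct^{-1}\|y\|_2\qquad\text{for }Py=0,\quad 0<t\le T.
\end{equation}

\subsection{Null-controllability with a decaying source}

We use the spectral inequality of Burq and Moyano \cite[Theorem 1]{BM}. For every $m>0$ there is $C$ such that
\begin{equation}\label{spec}
\|\varphi\|_\infty\le Ce^{C\sqrt\Lambda}\|\varphi\|_{L^1(O)}
\end{equation}
for every measurable $O\subset\Omega$ with $|O|\ge m$, every $\Lambda>0$, and every sum $\varphi$ of Neumann eigenfunctions with eigenvalues at most $\Lambda$.

\begin{prop}\label{pr:lin}
There are $b\le T$, a nonincreasing function $\rho:(0,b)\to(0,1]$ tending to $0$ at $b$, and $C>0$, all independent of $d$, with the following property. Put $[f]=\esssup_{(0,b)}\rho^{-3/2}\|f(t)\|_p$. For every $Y_0\in X$ and every $f$ with $[f]<\infty$, there is a control such that the solution of \eqref{lin} with $Y(0)=Y_0$ satisfies
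\[
\|h\|_{L^p((0,b)\times\Omega)}+\sup_{(0,b)}\rho^{-3/4}\|Y(t)\|_X\le C(\|Y_0\|_X+[f]).
\]
\end{prop}

\begin{proof}
Let $c_0=\essinf\tau$. For some $m>0$, the set $\mathcal T=\{t>T_*-c_0/2:|\omega(t)|\ge m\}$ has positive measure. Let $b$ be a density point of $\mathcal T$ with $T_*-c_0/2<b<T_*$. For $a<b$, put
\[
q=3/2,\qquad T_j=b-(b-a)q^{-j},\qquad I_j=(T_j,T_{j+1}),\qquad j\ge0 .
\]
Let $\mathcal T_j$ be the intersection of $\mathcal T$ with the middle third of $I_j$. We fix $a>T_*-c_0/2$ so close to $b$ that $|\mathcal T_j|\ge|I_j|/6$ for all $j$. Then
\begin{equation}\label{cova}
\int_0^a\one_\omega(t,x)\,dt\ge c_0/2\qquad\text{for a.e. }x .
\end{equation}

\emph{Step 1: the parabolic part on $(a,b)$.} Let $\Lambda\ge1$, to be chosen, and let $P_j$ be the spectral projection on the eigenvalues at most $\Lambda q^{2j}$. For $t\in\mathcal T$, by \eqref{spec}, the operator $\mathcal G_j(t)=P_j\one_{\omega(t)}P_j$ is invertible on $\Ran P_j$. Its inverse has norm at most $Ce^{C\sqrt\Lambda q^j}$ from $L^2$ to $L^\infty$. We define
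\[
h(t)=|\mathcal T_j|^{-1}\,\mathcal G_j(t)^{-1}\cM^{-1}P_je^{(t-T_j)A}y(T_j)\quad\text{for }t\in\mathcal T_j,
\]
and $h=0$ elsewhere in $I_j$. Then $P_j\cM(h\one_\omega)=|\mathcal T_j|^{-1}P_je^{(t-T_j)A}y(T_j)$ on $\mathcal T_j$.

So, apart from the contribution of $f_0$ during $I_j$, the state $y$ lies in $\ker P_j$ at the end of the middle third of $I_j$. On the last third, one half of the time gives the decay $\exp(-\Lambda q^{2j}|I_j|/6)=e^{-\lambda q^j}$, where $\lambda=\Lambda(b-a)/18$. The other half gives smoothing from $L^2$ to $L^\infty$. Using \eqref{Minv}, and absorbing powers of $|I_j|^{-1}$ in the exponential, we obtain
\begin{align*}
\sup_{I_j}\|h\|_\infty&\le Ce^{C\sqrt\Lambda q^j}\|y(T_j)\|_2,\\
\|y(T_{j+1})\|_\infty&\le Ce^{(C\sqrt\Lambda-\lambda)q^j}\|y(T_j)\|_2+C\esssup_{I_j}\|f\|_p,
\end{align*}
with $C$ independent of $\Lambda$, $j$ and $d$.

Fix $\Lambda$ so large that $C|\Omega|^{1/2}e^{C\sqrt\Lambda q^j}\le\frac12e^{\lambda q^j/4}$ for all $j$. Set $\rho=e^{-\lambda q^j}$ on $[T_j,T_{j+1})$ and $\rho=1$ on $(0,a)$. The numbers $\alpha_j=e^{\lambda q^j}\|y(T_j)\|_\infty$ satisfy
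\[
\alpha_1\le C(\|y(a)\|_2+[f]),\qquad\alpha_{j+1}\le\tfrac12\alpha_j+C[f].
\]
By Duhamel's formula on each $I_j$, it follows that on $(a,b)$
\begin{equation}\label{ybound}
\|h(t)\|_\infty+\|y(t)\|_\infty\le C\rho(t)^{3/4}(\|y(a)\|_2+[f])+\one_{I_0}(t)\|e^{(t-a)A}y(a)\|_\infty .
\end{equation}
Both $h$ and $y$ depend linearly on $(y(a),f)$.

\emph{Step 2: the other part on $(a,b)$.} We solve \eqref{slow} backward from $Z(b)=0$. Since $\mathcal B$ is bounded and $\rho$ is nonincreasing, we get $\|Z(t)\|_{\mathcal Z}\le C\rho^{3/4}(\|y(a)\|_\infty+[f])$. The value of this solution at $a$ has the form
\begin{equation}\label{match}
Z(a)=\Gamma y(a)+\Gamma'f,\qquad\|\Gamma'f\|_{\mathcal Z}\le C[f].
\end{equation}
Let $s=\min(p,N+1)$. The last term of \eqref{ybound} is at most $C(t-a)^{-1/2}\|y(a)\|_s$. So $\Gamma$, extended by $0$ on $\Ran P$, is uniformly bounded from $L^s$ to $\mathcal Z$. It remains to achieve \eqref{match} with a control on $(0,a)$.

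\emph{Step 3: duality on $(0,a)$.} By linearity we may take $Y_0=0$ and $f=0$. We must show that $h\mapsto Z(a)-\Gamma y(a)$ maps $L^p((0,a)\times\Omega)$ onto $\mathcal Z$, with uniformly bounded preimages of the unit ball.

Let $\zeta=(\zeta_1,\zeta_2)\in L^{p'}\times\Ran P$. There is $\eta\in L^{s'}\subset L^{p'}$ with $P\eta=0$ and $\|\eta\|_{s'}\le C\|\zeta\|$ such that $(\zeta,\Gamma y)=\int_\Omega\eta y$. Then
\[
\big(\zeta,\,Z(a)-\Gamma y(a)\big)=\int_0^a\!\!\int_\Omega h\,\one_\omega\,\phi,
\]
where $(\phi,\psi)$ solves the adjoint system
\begin{equation}\label{adj}
-\partial_t\phi=a_{11}\phi+a_{21}\psi,\qquad
-\partial_t\psi-d\Delta\psi=a_{12}\phi+a_{22}\psi,\qquad\partial_\nu\psi=0,
\end{equation}
with $\phi(a)=\zeta_1+\cM\eta$ and $\psi(a)=\zeta_2-\eta$. Note that
\begin{equation}\label{zeta}
\zeta_1=\phi(a)+\cM\psi(a),\qquad\zeta_2=P\psi(a).
\end{equation}
By the Hahn-Banach theorem, it suffices to prove that $\|\zeta\|\le C\|\one_\omega\phi\|_{L^{p'}((0,a)\times\Omega)}$ uniformly in $d$.

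\emph{Step 4: compactness and uniqueness.} Suppose not. Then there are $d_n\to d_\infty\in[1,+\infty]$ and $\zeta^n$ of norm one such that $\one_\omega\phi_n\to0$ in $L^{p'}$. Passing to a subsequence, we may assume that $P$ does not depend on $n$ and that $\psi_n(a)\rightharpoonup\psi_a$ in $L^{s'}$.

The solutions are bounded in $C([0,a];L^{p'})$. The sequence $\psi_n$ is relatively compact in $L^1(0,a;L^{p'})$. If $d_\infty<\infty$, this follows from the compactness of the heat semigroup. If $d_\infty=\infty$, then $\psi_n-\mean{\psi_n}\to0$ by \eqref{heat}, while $\mean{\psi_n}$ is bounded and uniformly Lipschitz. So, along a subsequence, the integral term in
\[
\phi_n(t)=e^{a_{11}(a-t)}\phi_n(a)+a_{21}\int_t^ae^{a_{11}(t'-t)}\psi_n(t')\,dt'
\]
converges in $C([0,a];L^{p'})$. Since $\one_\omega\phi_n\to0$, \eqref{cova} shows that $\phi_n(a)$ is a Cauchy sequence in $L^{p'}$.

Thus $(\phi_n,\psi_n)$ converges to a pair $(\phi,\psi)$ with $\phi=0$ on $\omega\cap\{t<a\}$. If $d_\infty<\infty$, the limit solves \eqref{adj} with $d=d_\infty$ and $\psi(a)=\psi_a$. If $d_\infty=\infty$, then $\psi$ depends only on $t$ and solves $-\psi'=a_{12}\mean\phi+a_{22}\psi$, with $\psi(a)=\mean{\psi_a}$.

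In both cases the evolution is given by an analytic semigroup, so $\phi$ is analytic on $(0,a)$ with values in $L^{p'}$. Its local power series converge absolutely at almost every $x$. Hence $t\mapsto\phi(t,x)$ has an analytic representative for almost every $x$. By \eqref{cova} it vanishes on a set of positive measure, so $\phi\equiv0$. Then $\psi\equiv0$, because $a_{21}\neq0$. In particular $\phi_n(a)\to0$ in $L^{p'}$.

If $d_\infty<\infty$, we get $\psi_a=0$, so $P\psi_n(a)$ and $G\psi_n(a)$ tend to $0$ strongly. If $d_\infty=\infty$, then $P\psi_n(a)=\mean{\psi_n(a)}\to0$ and $\|\cM\|\le C/d_n$. In both cases \eqref{zeta} gives $\zeta^n\to0$, a contradiction.
\end{proof}

\subsection{Return to the nonlinear system}

\begin{proof}[Proof of Theorem \ref{th:loc}]
We use the iteration of Graves \cite{Gra}. Let $|\!|\!|\cdot|\!|\!|$ denote the norm of $(Y,h)$ on the left-hand side in Proposition \ref{pr:lin}. Put $Y^{-1}=0$. Let $(Y^0,h^0)$ be given by that proposition for the datum $Y_0$ and $f=0$. For $n\ge0$, let $(Y^{n+1}-Y^n,h^{n+1}-h^n)$ be given by it for the datum $0$ and $f=\mathcal N(Y^n)-\mathcal N(Y^{n-1})$.

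Since $(\rho^{3/4})^2=\rho^{3/2}$, \eqref{quad} shows the following. As long as the iterates have norm at most $r\le1$, each increment is at most $Cr$ times the previous one. If $\|Y_0\|_X$ is small enough, independently of $d$, the sequence therefore converges. Its limit solves the nonlinear system on $(0,b)$ and satisfies $|\!|\!|(Y,h)|\!|\!|\le C\|Y_0\|_X$. In particular $Y(b)=0$, and we extend $Y$ and $h$ by zero.
\end{proof}

\section{Obstructions without the sweeping condition}\label{s:obs}

\subsection{Lack of uniform controllability}

\begin{proof}[Proof of Theorem \ref{th:obs}]
\emph{Step 1: the change of time.} By the two-constants theorem, there is $\alpha\in(0,1)$ with the following property for all $\ell>0$. If an entire function is bounded by $m_1$ on $[-\ell,\ell]$ and by $m_2\ge m_1$ on the disc $\{|z|\le4\ell\}$, then it is bounded by $m_1^\alpha m_2^{1-\alpha}$ on $[-2\ell,2\ell]$.

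After pushing $\gamma$ slightly into $\Omega$, we may assume that $\operatorname{dist}(\gamma(t),\omega(t)\cup\partial\Omega)\ge4r>0$ for all $t$. Put $\ell=r\sqrt{\alpha/8}$ and $q=\alpha/2$. Choose $0=t'_0<\dots<t'_n=T$ such that $\gamma$ oscillates by at most $\ell$ on each $[t'_{j-1},t'_j]$, and let $x_j=\gamma(t'_j)$. Define
\[
T'=\frac T{1-q^n},\qquad s_j=q^jT',\qquad t_j=T'-s_j .
\]
Take $\sigma$ with $\sigma(t_j')=t_j$, and let $B=B(x_1,\ell)$. Then $|x_{j+1}-x_j|\le\ell$, and $\omega_\sigma(t)$ does not meet $B(x_j,3r)$ for $t\in[t_{j-1},t_j]$.

\emph{Step 2: reduction to a heat equation.} Suppose that along a sequence $\eps\to0$, $d\ge\exp(\eps^{-2})$, there are controls bounded in $L^1(0,T;L^p)$ that give $u(T)=u_*$. Lemma \ref{l:apriori} applies. Put
\[
E(t)=\exp\int_0^t(\mean v^2+F),\qquad y=Eu-E(T)u_*+F\int_t^TE .
\]
Then $y(T)=0$ and $y(0)=u_0-c_\eps$, where $c_\eps$ is a bounded sequence of constants. Moreover,
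\[
\partial_ty-\eps\Delta y=Eh\one_{\omega_\sigma}+e,\qquad e=E(\mean v^2-v^2)u,\qquad\|e\|_{L^1(0,T;L^2)}\le C/d .
\]
The energy estimate bounds $y$ in $L^\infty(0,T;L^2)$ and $\sqrt\eps\,\nabla y$ in $L^2(Q_T)$.

Let $\chi\in C_c^\infty(\Omega)$ equal $1$ at distance at least $r$ from $\partial\Omega$. On $\R^N$ we have $(\partial_t-\eps\Delta)(\chi y)=f+\chi e$. Here $f$ is bounded in $L^1((0,T)\times\R^N)$ and vanishes on $[t_{j-1},t_j]\times B(x_j,3r)$ for each $j$.

\emph{Step 3: propagation of smallness.} Let $H_s$ be the heat semigroup of $\R^N$, and put $g_j=H_{\eps s_j}(\chi y(t_j))$. Then $g_n=0$ and
\[
g_j-g_{j-1}=\int_{t_{j-1}}^{t_j}H_{\eps(T'-t)}(f+\chi e)\,dt .
\]
The Gaussian kernel shows that $g_j$ extends to an entire function on $\mathbb C^N$. Since $1/d\le\exp(-\eps^{-2})$, it also gives
\begin{align}
|g_j(x+i\eta)|&\le C\eps^{-N/2}e^{|\eta|^2/(4\eps s_j)}&&\text{for }x,\eta\in\R^N,\label{g1}\\
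|g_j-g_{j-1}|&\le C\eps^{-N/2}e^{-r^2/(\eps s_{j-1})}&&\text{on }B(x_j,r).\label{g2}
\end{align}
We claim that, for $j=n,\dots,1$,
\begin{equation}\label{g3}
|g_{j-1}|\le C\eps^{-N/2}e^{-r^2/(\eps s_{j-1})}\quad\text{on }B(x_j,\ell).
\end{equation}
For $j=n$ this is \eqref{g2}. Assume it for $j+1$. Apply the two-constants theorem to $g_j$ on the complexification of each line through $x_{j+1}$, and use \eqref{g1}. On $B(x_{j+1},2\ell)$, which contains $B(x_j,\ell)$, this gives
\[
|g_j|\le C\eps^{-N/2}\exp\Big(-\frac{\alpha r^2-4\ell^2}{\eps s_j}\Big)=C\eps^{-N/2}e^{-r^2/(\eps s_{j-1})}.
\]
Together with \eqref{g2}, this proves \eqref{g3}.

For $j=1$, we find that $H_{\eps T'}(\chi(u_0-c_\eps))\to0$ on $B$. Along a subsequence $c_\eps\to c$, and so $u_0=c$ almost everywhere on $B$. This is a contradiction.
\end{proof}

\subsection{Lack of global controllability for the ODE-PDE system}

\begin{prop}\label{pr:noglobal}
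Let $(u_*,v_*)$ be a positive constant steady state. There is a region $\omega$ satisfying Assumption \ref{cover} with the following property. For $d_u=0$ and each $d_v\ge1$, the constant datum $(u_*,m)$ cannot be steered to $(u_*,v_*)$ if $m$ is large enough.
\end{prop}

\begin{proof}
Choose $0<t_1<t_2<T$ with $1-e^{-F(T-t_1)}\le u_*$. Choose disjoint balls $O,O'\subset\Omega$, and let
\[
\omega=\big((0,t_1)\times O\big)\cup\big((t_2,T)\times(\Omega\setminus O)\big).
\]
Suppose that a control gives $u(T)=u_*$. For $x\notin O$ and $t\le t_2$ we have $u\ge0$, because $u_0\ge0$. For $x\in O$ and $t\ge t_1$, the first equation gives
\[
u_*\le u(t,x)\exp\Big(-\int_t^T(v^2+F)\Big)+1-e^{-F(T-t)},
\]
so again $u\ge0$.

Hence $v\ge0$ everywhere and $(\partial_t-d\Delta+\kappa)v\ge0$ outside $\omega$. We compare $v$ successively with the Dirichlet problem on $(0,t_1)\times O'$, the Neumann problem on $(t_1,t_2)\times\Omega$, and the Dirichlet problem on $(t_2,T)\times O$. This gives $v(T)\ge cm$ at the centre of $O$, where $c>0$ depends on $d$ but not on $h$ or $m$. So $v(T)\ne v_*$ when $m>v_*/c$.
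\end{proof}

\section{Comments and open problems}

\subsection{Non-sweeping regions with a prescribed speed}

Theorem \ref{th:obs} chooses the speed of the control region, and it uses the joint limit $(d_u,d_v)\to(0,+\infty)$. For a given non-sweeping region, or for fixed $d_v$, we do not know when the cost stays bounded as $d_u\to0$. The proof suggests that the answer depends on a competition between exponential rates. This is what happens in the vanishing viscosity problem of Coron and Guerrero \cite{CG}, whose thresholds are determined in \cite{KL}.

\subsection{Open covering regions}

The two parts of the region in Proposition \ref{pr:noglobal} do not overlap in space. If they do, the control can leave behind a strip where $u$ is very negative, and such a strip absorbs $v$. We do not know whether the ODE-PDE system is globally controllable from every relatively open region whose projection is $\Ob$.

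\subsection{Positivity of the first species}

In Theorem \ref{th:GS}, $v$ stays positive but $u$ may change sign. This cannot be avoided in a fixed time, since $u\ge0$ implies $\mean{v(T)}\ge e^{-\kappa T}\mean{v_0}$. It would be interesting to describe the reachable set under the constraint $u\ge0$.

\appendix

\section{Facts on the Neumann heat semigroup}\label{a:heat}

We use the following classical properties; see \cite{Ouh,DHP}. The semigroup $e^{t\Delta}$ is a positive contraction on every $L^r$. It is analytic for $1\le r<\infty$ and compact for $t>0$. For each $t_0>0$, its kernel is bounded below by a positive constant on $t\ge t_0$. For $1\le r_1\le r_2\le\infty$,
\begin{equation}\label{heat}
\|e^{t\Delta}(f-\mean f)\|_{r_2}\le Ct^{-\frac N2(\frac1{r_1}-\frac1{r_2})}e^{-ct}\|f\|_{r_1}.
\end{equation}
In particular, if $\partial_tz-d\Delta z=f$ and $p>N/2$, then
\begin{equation}\label{osc}
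\|z(t)-\mean{z(t)}\|_\infty\le Ce^{-cd(t-t_0)}\|z(t_0)-\mean{z(t_0)}\|_\infty+\frac Cd\|f\|_{L^\infty(t_0,t;L^p)}.
\end{equation}
Maximal regularity holds on the whole half-line. After rescaling time, it says the following. If $1<p,r<\infty$, $D\ge0$, $\partial_tz-D\Delta z=f$ and $z(0)=0$, then
\begin{equation}\label{maxreg}
\|\partial_tz\|_{L^r(0,T;L^p)}+\|D\Delta z\|_{L^r(0,T;L^p)}\le C\|f\|_{L^r(0,T;L^p)},
\end{equation}
with $C$ independent of $D$.

\section{Proof of the uniform estimates}\label{a:unif}

\begin{proof}[Proof of Lemma \ref{l:apriori}]
The reaction terms are locally Lipschitz from $X$ to $L^p$, and $e^{td\Delta}$ maps $L^p$ to $L^\infty$ with norm at most $Ct^{-N/(2p)}$. This gives local existence and uniqueness. Since $v^2+F\ge0$, we have $\|u(t)\|_p\le\|u_0\|_p+\int_0^t\|F+h\one_\omega\|_p$.

To bound $v$, we adapt the argument of Hollis, Martin and Pierre \cite{HMP}. The sum $u+v$ solves, in the weak sense,
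\[
(\partial_t-d\Delta+\kappa)(u+v)=(\eps-d)\Delta u+F+ku+h\one_\omega .
\]
The contribution of the first term on the right is $(\eps-d)\Delta\int_0^te^{(t-s)(d\Delta-\kappa)}u(s)\,ds$. Since $|\eps-d|\le d$, \eqref{maxreg} shows that $v$ is bounded in $L^r(0,T;L^p)$ for every $r<\infty$. Smoothing from $L^{p/2}$ to $L^\infty$ gives
\[
\|v(t)\|_\infty\le\|v_0\|_\infty+C\int_0^t(t-s)^{-N/p}\|u\|_p\|v\|_p\|v\|_\infty\,ds .
\]
Take $r$ with $N/p+2/r<1$. H\"older's inequality yields $\|v(t)\|_\infty^r\le C+C\int_0^t\|v\|_\infty^r$, and Gronwall's lemma bounds $v$. So the solution is global, and \eqref{osc} gives the bound on $v-\mean v$.

Finally, $\partial_tv-d\Delta v=Qv$, with $Q=uv-\kappa$ bounded in $L^\infty(0,T;L^p)$. So $v_0\ge0$ implies $v\ge0$. Let $z$ solve $\partial_tz-d\Delta z=-Qz$ with $z(0)=v_0$; then $0\le z\le C$. For smooth $Q$ and smooth positive data, $l=\frac12(\log v+\log z)$ satisfies $\partial_tl-d\Delta l\ge d|\nabla l|^2$. Thus $\sqrt{vz}$ is a supersolution of the heat equation, and $vz\ge(e^{td\Delta}v_0)^2$. This inequality extends to the general case by approximation. The lower bound on the heat kernel completes the proof.
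\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reg}]
For a Banach space $\mathcal X$, write $f\in\mathcal S_i(\mathcal X)$ if $f$ is uniformly bounded in $W^{i,r}(J';\mathcal X)$ for all $r<\infty$ and all compact $J'\subset J$. We show by induction that $a\in\mathcal S_i(L^p)$ and $z\in\mathcal S_i(L^\infty)$ for all $i$. The case $i=0$ is the hypothesis.

Assume it for $i$. Then $\mu\in\mathcal S_i(\R)$, and both right-hand sides of \eqref{closed} are in $\mathcal S_i(L^p)$. Differentiate the equations $i$ times in $t$, multiply by a cut-off function of time, and apply \eqref{maxreg}. This gives $a,z\in\mathcal S_{i+1}(L^p)$.

By the Leibniz rule, $az^2$ and $z^2$ are now in $\mathcal S_{i+1}(L^{p/2})$; the worst term is $2az\,\partial_t^{i+1}z$. As $p/2\ge1$, we get $\mu\in\mathcal S_{i+1}(\R)$. So the right-hand side of the equation for $z$ is in $\mathcal S_{i+1}(L^{p/2})$. Differentiate this equation $i+1$ times, cut off in time, and use Duhamel's formula. The norm of $e^{td\Delta}$ from $L^{p/2}$ to $L^\infty$ is at most $Ct^{-N/p}$, which is integrable. Hence $z\in\mathcal S_{i+1}(L^\infty)$.

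The Sobolev embedding in time now gives the conclusion.
\end{proof}

\end{document}
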